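\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\normal}[1]{\langle\!\langle #1 \rangle\!\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}

\begin{document}

\title[Embedding free-by-free groups]{Embedding finitely presented free-by-free groups without creating periodic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

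\begin{abstract}
We show that every finitely presented free-by-free group $G$ is a retract of a \{finitely generated free\}-by-free group $H$ which is hyperbolic relative to $G$, in such a way that every periodic finitely generated subgroup of infinite index in the fibre of $H$ comes from $G$. The cyclic case strengthens an embedding theorem of Linton and answers his question: a fully irreducible automorphism with finitely generated mapping torus extends to a fully irreducible automorphism of a finitely generated free group. We also determine when $H$ can be taken to be a hyperbolic extension with convex cocompact monodromy.
\end{abstract}

\maketitle

\section{Introduction}

Confirming a conjecture of Chong--Wise \cite{CW24}, Linton proved in \cite[Theorem 1.2]{Li25a} that a finitely generated free-by-cyclic group $G=\F\rtimes_\psi\Z$ is a retract of a group $H=F\rtimes_\theta\Z$, where $F$ is a finitely generated free group, $\theta$ extends $\psi$ and $(H,\{G\})$ is relatively hyperbolic. He obtains $H$ by amalgamating $G$ with a second mapping torus, whose fibre then becomes an invariant free factor for $\theta$. In this article we give a different construction. It creates no new periodic subgroups, and it allows $\Z$ to be replaced by any finitely generated free group. Throughout, $\F$ is a free group of arbitrary rank and $Q$ is the free group on $t_1,\ldots,t_r$, with $r\geqslant1$.

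Our first result provides a splitting to work with. For $r=1$, a splitting of this kind was obtained in \cite[Theorem 4.1]{Li25a} by refining the folding procedure of Feighn--Handel \cite{FH99}.

\begin{theorem}
\label{thm:split}
Let $G=\F\rtimes Q$ and write $\psi_j(f)=t_j^{-1}ft_j$ for $f\in\F$. Then $G$ is finitely presented if and only if there is a finitely generated free factor $Z$ of $\F$ such that
\begin{equation}
\label{eq:clean}
G=\langle Z,t_1,\ldots,t_r\mid t_j^{-1}xt_j=\psi_j(x),\ \forall x\in Z\cap t_jZt_j^{-1},\ \forall j\rangle.
\end{equation}
\end{theorem}

Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $G=\F\rtimes Q$ be finitely presented. For every sufficiently large $N$ there is a free group $F$ of rank $N$, an action of $Q$ on $F$ and a $Q$-equivariant embedding $\F\hookrightarrow F$ so that, regarding $G$ as a subgroup of $H=F\rtimes Q$, the following hold:
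\begin{enumerate}
\item\label{itm:retract} $G$ is a retract of $H$.
\item\label{itm:relhyp} The pair $(H,\{G\})$ is relatively hyperbolic.
\item\label{itm:periodic} If $1\neq P\leqslant F$ is finitely generated of infinite index and $h\in H-F$ normalises $P$, then $\langle P,h\rangle$ is conjugate into $G$.
\end{enumerate}
With $Z$ as in Theorem \ref{thm:split}, any $N\geqslant 2\rk(Z)+2r+2$ will do.
\end{theorem}

Finitely generated free-by-cyclic groups are finitely presented \cite{FH99}, so Linton's embedding theorem is the case $r=1$ of \eqref{itm:retract} and \eqref{itm:relhyp}. Unlike his proof, ours does not use special cube complexes. Since retracts of finitely presented groups are finitely presented, the hypothesis on $G$ is necessary. We show in Section \ref{sec:sharp} that without it there may be no embedding at all, and that the theorem becomes false if $Q$ is only assumed to be virtually free.

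An automorphism of $\F$ is \emph{fully irreducible} if no positive power of it preserves the conjugacy class of a non-trivial, proper, finitely generated free factor. It is \emph{atoroidal} if no positive power of it preserves the conjugacy class of a non-trivial element. Property \eqref{itm:periodic} gives a positive answer to \cite[Question 1.6]{Li25a}. The corresponding statement for monomorphisms is due to Chong--Wise \cite{CW24}.

\begin{corollary}
\label{cor:iwip}
Let $\psi\in\aut(\F)$ be fully irreducible with $G=\F\rtimes_\psi\Z$ finitely generated. Then there is a finitely generated free group $F$, an embedding $\iota\colon\F\hookrightarrow F$ and a fully irreducible $\theta\in\aut(F)$ with $\theta\circ\iota=\iota\circ\psi$. If $\F$ has infinite rank, we may also arrange that $\theta$ is atoroidal and that $G$ is a malnormal quasi-convex retract of the hyperbolic group $F\rtimes_\theta\Z$.
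\end{corollary}

Using work of Mutanguha \cite{Mu21}, Linton observed in \cite{Li25b} that finitely generated subgroups of infinite index in the mapping torus of an atoroidal fully irreducible automorphism are hyperbolic and locally quasi-convex. We obtain the converse.

\begin{corollary}
\label{cor:lqc}
A non-trivial finitely generated group is isomorphic to an infinite index subgroup of the mapping torus of an atoroidal fully irreducible automorphism of a finitely generated free group if and only if it is free-by-cyclic, hyperbolic and locally quasi-convex.
\end{corollary}

The action of $H$ on $F$ by conjugation is faithful, which has the following consequence. It applies to all algebraically clean graphs of free groups in the sense of Jankiewicz--Schreve \cite{JS23}, and to the Artin groups which they list as being virtually of this form.

\begin{corollary}
\label{cor:aut}
A finitely presented virtually free-by-free group embeds in $\aut(F)$ for some finitely generated free group $F$.
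\end{corollary}

Let $F$ have finite rank at least three. We call an action of $Q$ on $F$ \emph{convex cocompact} if the orbit map from $Q$ to the free factor graph of $F$ is a quasi-isometric embedding. The hyperbolic extensions that arise from such actions were studied by Dowdall--Taylor \cite{DT17}. Our last result says which groups $G$ occur inside them.

\begin{theorem}
\label{thm:cc}
Let $G=\F\rtimes Q$ be finitely presented, with $\F$ of infinite rank. The following are equivalent:
\begin{enumerate}
\item\label{itm:qc} $G$ is hyperbolic and every finitely generated subgroup of $\F$ is quasi-convex in $G$.
\item\label{itm:cc} $\F$ embeds $Q$-equivariantly in a finitely generated free group $F$ on which $Q$ acts convex cocompactly and for which $F\rtimes Q$ is hyperbolic.
\end{enumerate}
When these hold, the embedding in \eqref{itm:cc} can be chosen to satisfy the conclusions of Theorem \ref{thm:main}.
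\end{theorem}

Two ideas in our construction come from \cite{CW24}: adjoining new generators subject to small cancellation relations, and using words that contain all short words in order to apply Whitehead's lemma. There the long words are the images of the new generators. This is not possible for an automorphism, as these images must form part of a basis. We instead change the basis one letter at a time, with one long relator for each change.

We make no claim that our bound on the rank of $F$ is optimal, and we leave the following open.

\begin{question}
If $G$ is not required to be a retract, can the rank of $F$ in Corollary \ref{cor:iwip} be bounded independently of $\psi$ when $\F$ has infinite rank?
\end{question}

\section{Preliminaries}

\subsection{Free factors, axes and Whitehead graphs}

We use three standard facts about a free factor $A$ of a free group $F$. Firstly, $A$ is malnormal: if $A\cap fAf^{-1}\neq1$, then $f\in A$. Secondly, $A\cap B$ is a free factor of $B$ for every $B\leqslant F$, by the Kurosh subgroup theorem. Thirdly, as a consequence, each finitely generated subgroup of $F$ lies in a unique smallest free factor, and this factor is finitely generated.

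Let $\cB$ be a basis of $F$. An element $w\neq1$ has an axis in the Cayley tree of $(F,\cB)$. We say that $w$ \emph{reads} a reduced word \emph{in $\cB$} if the word labels a subpath of this axis, traversed in either direction. This depends only on the conjugacy class of $w$.

\begin{lemma}
\label{lem:collapse}
Let $F=V*\langle b\rangle$, let $b'\in bV$ and let $\cV,\cV'$ be bases of $V$. The axis of $w$ with respect to $\cV\cup\{b\}$ contains the edge $[g,gb]$ if and only if its axis with respect to $\cV'\cup\{b'\}$ contains the edge $[g,gb']$.
\end{lemma}

\begin{proof}
Collapse the edges labelled by $\cV$, respectively by $\cV'$. In both cases we obtain the Bass--Serre tree with vertex set $F/V$ and with an edge from $gV$ to $gbV=gb'V$ for each $g\in F$. Both conditions say that $w$ acts hyperbolically on this tree and that its axis contains the edge indexed by $g$.
\end{proof}

The \emph{Whitehead graph} of a set of non-trivial elements has vertex set $\cB^{\pm1}$, with an edge joining $x^{-1}$ to $x'$ whenever one of the elements reads $xx'$. For the following form of Whitehead's lemma, see \cite[Theorem 2.4]{St99}.

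\begin{theorem}
\label{thm:whitehead}
If $F$ has finite rank, the Whitehead graph of a finite set of non-trivial elements of a proper free factor is disconnected or has a cut vertex.
\end{theorem}

\subsection{Small cancellation over free products}

We follow \cite[Section V.9]{LS77}. The length of an element of a free product $\Pi$ is its number of syllables. The \emph{symmetrised closure} of $\mathcal{R}\subset\Pi$ consists of all weakly cyclically reduced conjugates of elements of $\mathcal{R}^{\pm1}$. A \emph{piece} is an element $c$ such that two distinct members of the closure have semi-reduced forms $cr_1$ and $cr_2$. We say that $\mathcal{R}$ satisfies $C'(1/6)$ if each member of the closure has length greater than six, and greater than six times the length of any piece with which it begins.

\begin{theorem}[{\cite[Corollary V.9.4]{LS77}, \cite{Pa99}}]
\label{thm:sc}
If $\Pi$ is a free product of finitely many groups and $\mathcal{R}\subset\Pi$ is finite and satisfies $C'(1/6)$, then the factors embed in $\Pi/\normal{\mathcal{R}}$ and this group is hyperbolic relative to them.
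\end{theorem}

\subsection{Clean splittings}
\label{sec:clean}

Let $G=\F\rtimes Q$ and $S=\{t_1^{\pm1},\ldots,t_r^{\pm1}\}$. Let $Z$ be a finitely generated free factor of $\F$. For $s\in S$ put
\[
X_s=Z\cap sZs^{-1}.
\]
This is a free factor of both $Z$ and $sZs^{-1}$, and $s^{-1}X_ss=X_{s^{-1}}$. When \eqref{eq:clean} holds, we call it a \emph{clean splitting} of $G$.

Suppose that this is the case. Write $sZs^{-1}=X_s*D_s$ and put $k_s=\rk(D_s)$, so that $k_s=k_{s^{-1}}\leqslant\rk(Z)$. The subgroups $Z$ and $sZs^{-1}$ are the stabilisers of adjacent vertices in the Bass--Serre tree of \eqref{eq:clean}. Hence
\[
W_s:=\langle Z,sZs^{-1}\rangle=Z*_{X_s}sZs^{-1}=Z*D_s.
\]
Note that $s^{-1}W_ss=W_{s^{-1}}$.

\section{Extending a clean splitting}
\label{sec:construction}

In this section we fix a clean splitting of $G$, the notation of Section \ref{sec:clean}, a basis $\mathcal{Z}$ of $Z$ and an integer $m\geqslant\rk(Z)+2r+2$. We construct $H=F\rtimes Q$ with $\rk(F)=\rk(Z)+m$ and then study the action of $Q$ on the subgroups of $F$.

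\subsection{Chains of bases}

Introduce \emph{new letters} $b_1,\ldots,b_m$, and $b_{s,i}$ for $s\in\{t_1,\ldots,t_r\}$ and $1\leqslant i\leqslant m-k_s$. Let $\Pi$ be the free product of $G$ and the infinite cyclic groups generated by the new letters. For $s$ and $i$ as above, put $b_{s^{-1},i}=s^{-1}b_{s,i}s$. For each $s\in S$, let $b_{s,m-k_s+1},\ldots,b_{s,m}$ be a basis of $D_s$. We say that $b_i$ and $b_{s,i}$ are in \emph{position} $i$. Set
\[
\cB=\mathcal{Z}\cup\{b_1,\ldots,b_m\},\qquad \cB_s=\mathcal{Z}\cup\{b_{s,1},\ldots,b_{s,m}\}.
\]
The set $\cB\cup\cB_s$ consists of a basis of $W_s$ and of $G$-conjugates of pairwise distinct new letters, so it freely generates a free subgroup of $\Pi$. Put $F=\langle\cB\rangle$ and
\[
F_s=\langle\cB_s\rangle=W_s*\langle b_{s,1},\ldots,b_{s,m-k_s}\rangle.
\]
Then $s^{-1}F_ss=F_{s^{-1}}$.

Define a retraction $\rho\colon\Pi\to G$ as follows. For $1\leqslant i\leqslant r$, send the new letters in positions $i$ and $r+i$ to $t_i$. Send all other new letters to $1$.

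For each $s\in S$ choose an ordering $i(s,1),\ldots,i(s,m)$ of the positions, subject to two conditions:
\begin{itemize}
\item The $2r$ positions $i(s,1)$, $s\in S$, are $1,\ldots,2r$ in some order.
\item $i(t_j,m)=2r+1$ and $i(t_j^{-1},m)=2r+2$ for all $j$.
\end{itemize}
Put $\cB_{s,0}=\cB$, and obtain $\cB_{s,n}$ from $\cB_{s,n-1}$ by replacing $b_{i(s,n)}$ with $b_{s,i(s,n)}$. Thus $\cB_{s,m}=\cB_s$. A \emph{step} is a pair $e=(s,n)$ with $1\leqslant n\leqslant m$. For such a step we write
\[
b_e=b_{i(s,n)},\qquad b_{\bar e}=b_{s,i(s,n)},\qquad \cV_e=\cB_{s,n-1}\cap\cB_{s,n},\qquad V_e=\langle\cV_e\rangle.
\]

We have $\rho(V_e)=G$ for every step $e$. Indeed, let $s=t_j^{\pm1}$. For each $i\leqslant r$, the set $\cV_e$ has an element in position $i$ or $r+i$, and $\rho$ sends it to $t_i$ or to $t_j^{-1}t_it_j$. Taking $i=j$ shows that $t_j\in\rho(V_e)$. Hence $\rho(V_e)$ contains every $t_i$, and it also contains $Z$.

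\subsection{The relators}

\begin{lemma}
\label{lem:words}
There are reduced words $u_e$ in $\cV_e$, one for each step $e$, with the following properties:
\begin{enumerate}
\item\label{itm:rho} $\rho(b_eu_e)=\rho(b_{\bar e})$.
\item\label{itm:rich} Each subword of $u_e$ of length at least $|u_e|/3$ contains every reduced word of length five in $\cV_e$.
\item\label{itm:overlap} If $I=[1,u_e]$ in the Cayley tree of $(V_e,\cV_e)$ and $1\neq v\in V_e$, then $I\cap vI$ has length less than $|u_e|/3$.
\item\label{itm:sc} The set of all $R_e=b_eu_eb_{\bar e}^{-1}$ satisfies $C'(1/6)$ over $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each step $e$ choose $x=x_e\in\cV_e$ in position $2r+1$ or $2r+2$. Since $m-k_s\geqslant 2r+2$, this is a $G$-conjugate of a new letter and $\rho(x)=1$. As $\rho(V_e)=G$, there is a reduced word $\kappa_e$ in $\cV_e-\{x\}$ with $\rho(\kappa_e)=\rho(b_e^{-1}b_{\bar e})$. Let $g_e$ be a reduced word in $\cV_e$ which contains all reduced words of length five and which neither begins nor ends with $x^{\pm1}$. Put $\omega_e=g_exg_e^{-1}$, so that $\rho(\omega_e)=1$. Let
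\[
K=\max_e\,(|\kappa_e|+|\omega_e|+2),\qquad \nu=12K+19,\qquad M=2rm\nu.
\]
There are $2rm$ steps, so we may choose pairwise distinct integers $p(e,i)\in[M,2M]$ for all $e$ and all $1\leqslant i\leqslant\nu$. Define
\[
u_e=\kappa_e\,x^{p(e,1)}\omega_e\,x^{p(e,2)}\omega_e\cdots x^{p(e,\nu)}\omega_e.
\]
This word is reduced and satisfies \eqref{itm:rho}. Call the displayed powers of $x$ \emph{marked}. Every other maximal power of a letter in $R_e$ has exponent less than $M$ in absolute value.

We have $|\kappa_e|\leqslant M$, each block $x^{p(e,i)}\omega_e$ has length at most $3M$, and $|u_e|/3\geqslant\nu M/3\geqslant10M$. So a subword of length at least $|u_e|/3$ contains some $\omega_ex^{p(e,i)}\omega_e$, which gives \eqref{itm:rich}. If $I\cap vI$ had length at least $|u_e|/3$, it would contain a segment labelled by a marked power together with its two neighbouring letters. This label occurs on $I$ only once, in either direction. Hence $v^{-1}$ would fix the segment, and so $v=1$. This gives \eqref{itm:overlap}.

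For \eqref{itm:sc}, let $e=(s,n)$ and note that $R_e$ is a cyclically reduced word in $\cB\cup\cB_s$. Consider its cyclic normal form in $\Pi$. Each maximal power of a letter outside $G$ contributes one syllable, namely the same power of the corresponding new letter. Between two consecutive syllables of this kind there is at most one syllable from $G$. No merging occurs: if the two syllables involve the same new letter, then the element of $G$ between them is conjugate to a non-empty reduced word in a basis of $W_s$, and so is non-trivial.

Thus each marked power gives a \emph{marked syllable}, which occurs exactly once among the cyclic normal forms of all the $R_e^{\pm1}$. Consecutive marked syllables are separated by at most $2K+1$ syllables. Suppose that $r_1$ and $r_2$ in the symmetrised closure both begin with $c$ in semi-reduced form, and that $c$ has at least $2K+4$ syllables. Apart from the first and the last, the syllables of $c$ are syllables of the cyclic normal forms of both $r_1$ and $r_2$. So $c=c_1yc_2$ with $y$ one of these syllables and $y$ marked. Then $c_1^{-1}r_1c_1$ and $c_1^{-1}r_2c_1$ are both equal to the unique cyclic permutation of a relator or its inverse which begins with $y$. Hence $r_1=r_2$. Pieces therefore have length at most $2K+3<\nu/6$, while members of the closure have length at least $\nu$.
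\end{proof}

\subsection{The group $H$}

Let $H$ be the quotient of $\Pi$ by the normal closure of the relators $R_e$.

\begin{proposition}
\label{prop:H}
The groups $G$ and $F$ embed in $H$, and $H=F\rtimes Q$ with $G\cap F=\F$. Each $\cB_{s,n}$ maps to a basis of $F$. Moreover, $G$ is a retract of $H$ and $(H,\{G\})$ is relatively hyperbolic.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:words}\eqref{itm:rho}, $\rho$ descends to $H$. So $G$ embeds in $H$ as a retract. By Theorem \ref{thm:sc}, $H$ is hyperbolic relative to $G$ and finitely many infinite cyclic subgroups. The cyclic subgroups may be discarded from the peripheral structure by \cite[Theorem 2.40]{Os06}.

Fix $s\in S$. Solving the equations $b_{\bar e}=b_eu_e$ for $e=(s,1),\ldots,(s,m)$ in turn expresses each $b_{s,i}$ as a word in $\cB$. This defines a homomorphism $\mu_s\colon F_s\to F$ which is the identity on $Z$. Each equation replaces one element of a basis of $F$ by its product with a word in the others. So each $\cB_{s,n}$ becomes a basis of $F$, and $\mu_s$ is an isomorphism. Thus $H$ is obtained from $\Pi$ by imposing $f=\mu_s(f)$ for all $s\in S$ and $f\in F_s$.

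For the rest of the proof let $s\in\{t_1,\ldots,t_r\}$. Define $\theta_s\in\aut(F)$ by
\[
\theta_s(\mu_s(f))=\mu_{s^{-1}}(s^{-1}fs),\qquad f\in F_s,
\]
and let $H'=F\rtimes Q$, where $s^{-1}fs=\theta_s(f)$ for $f\in F$. These relations hold in $H$, and $H$ is generated by the images of $F$ and $Q$. So there is a natural epimorphism $H'\to H$. We construct a left inverse.

For $x\in X_s$, both $x$ and $s^{-1}xs$ lie in $Z$, and so $\theta_s(x)=s^{-1}xs$. By \eqref{eq:clean} there is a homomorphism $\alpha\colon G\to H'$ which is the identity on $Z$ and on $Q$. Extend it to $\Pi$ by $\alpha(b_i)=b_i$ and $\alpha(b_{s,i})=\mu_s(b_{s,i})$ on the new letters. For $z\in Z$ we have $\theta_s(\mu_s(szs^{-1}))=z$, so that
\[
\alpha(szs^{-1})=\theta_s^{-1}(z)=\mu_s(szs^{-1}).
\]
Hence $\alpha$ agrees with $\mu_s$ on $F_s$. For $f\in F_s$ we then get
\[
\alpha(s^{-1}fs)=\theta_s(\mu_s(f))=\mu_{s^{-1}}(s^{-1}fs),
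\]
so $\alpha$ also agrees with $\mu_{s^{-1}}$ on $F_{s^{-1}}$. Therefore $\alpha$ descends to $H$, and it is the required left inverse. Finally, the projection $H\to Q$ restricts to the given projection $G\to Q$, so $G\cap F=\F$.
\end{proof}

From now on we work in $H$, where $F_s=F$ for all $s$.

\subsection{A tree of bases}

Let $T$ be the Cayley tree of $Q$ with each edge subdivided into $2m$ edges. Identify the step $(s,n)$ with the $n$th edge of the path $[1,s]$, oriented away from $1$. We write $\bar e$ for the reverse of an oriented edge $e$. Each oriented edge of $T$ is of the form $qe$ or $q\bar e$ for a unique $q\in Q$ and a unique step $e$.

For a step $e$, put $\cV_{\bar e}=\cV_e$ and $u_{\bar e}=u_e^{-1}$. Extend the definitions of $b_e$, $u_e$, $\cV_e$ and $V_e$ to all oriented edges equivariantly, so that $b_{qe}=qb_eq^{-1}$ and so on. For every oriented edge $e$ we then have that
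\[
\cB_e:=\cV_e\cup\{b_e\}\text{ is a basis of $F$},\qquad b_{\bar e}=b_eu_e,
\]
and that $u_e$ satisfies \eqref{itm:rich} and \eqref{itm:overlap} of Lemma \ref{lem:words}. We say that $e'$ \emph{follows} $e$ if $\bar e$ and $e'$ are distinct and have the same origin.

\begin{lemma}
\label{lem:adjacent}
Let $e\neq e'$ be oriented edges with the same origin. There is a decomposition
\[
F=W*\langle y\rangle*\langle b_e\rangle*\langle b_{e'}\rangle
\]
such that each of $\cB_e$ and $\cB_{e'}$ consists of $y$, $b_e$, $b_{e'}$ and a basis of $W$. In particular:
\begin{enumerate}
\item $b_{e'}\in\cV_e$, $b_e\in\cV_{e'}$ and $\langle V_e,V_{e'}\rangle=F$.
\item A path labelled only by $y^{\pm1}$, $b_e^{\pm1}$ and $b_{e'}^{\pm1}$ lies on the axis of an element with respect to $\cB_e$ if and only if it lies on its axis with respect to $\cB_{e'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the origin is not the midpoint of an edge of the Cayley tree. Then $\cB_e=\cB_{e'}$, and $b_e\neq b_{e'}$ by the choice of orderings. Any third basis element serves as $y$.

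Otherwise, after translating, the origin is the midpoint of $[1,s]$ with $s=t_j$. The two bases are $\cB_s$ and $s\cB_{s^{-1}}s^{-1}$. Each consists of $b_{s,1},\ldots,b_{s,m-k_s}$ and a basis of $W_s$, and the two distinguished letters are $b_{s,2r+1}$ and $b_{s,2r+2}$. Take $y=b_{s,1}$.

The last assertion follows by applying Lemma \ref{lem:collapse} to each edge of the path.
\end{proof}

\begin{definition}
Let $1\neq w\in F$. We say that $w$ is \emph{active} on $e$ if it is not conjugate in $F$ into $V_e$, or equivalently if it reads $b_e$ in $\cB_e$. This does not depend on the orientation of $e$. We say that $w$ is \emph{$e$-full} if it reads in $\cB_e$ every reduced word of length five in $\cV_e$.
\end{definition}

\begin{lemma}
\label{lem:full}
If $w$ is active on $e$, then $w$ is $e$-full or $\bar e$-full.
\end{lemma}

\begin{proof}
Write $b=b_e$, $u=u_e$ and $b'=b_{\bar e}=bu$. In $\cB_e$, the element $w$ reads either $bvb$ with $v\in V_e$, or $bvb^{-1}$ with $1\neq v\in V_e$. By Lemma \ref{lem:collapse}, it reads in $\cB_{\bar e}$ the reduced word for $v'$, where $v'=u^{-1}v$ in the first case and $v'=u^{-1}vu$ in the second.

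Work in the Cayley tree of $V_e$ and let $I=[1,u]$. The segment $[1,v]$ is labelled by $v$ and the segment $[u,uv']$ by $v'$. In the first case these two segments cover $I$. In the second case they cover $I$ together with $vI=[v,vu]$, which meets $I$ in length less than $|u|/3$ by Lemma \ref{lem:words}\eqref{itm:overlap}. In both cases, one of the two segments shares a subsegment of length at least $|u|/3$ with $I$. Now apply Lemma \ref{lem:words}\eqref{itm:rich}.
\end{proof}

\begin{lemma}
\label{lem:inactive}
Let $1\neq q\in Q$ and suppose that $1\neq w\in F$ is active on no edge of $[1,q]$. Then $w$ is conjugate in $F$ into $Z$. If $w\in Z$, then $g^{-1}wg\in Z$ for some $g\in G$ which projects to $q$.
\end{lemma}

\begin{proof}
Let $s$ be the first letter of $q$. Since $w$ is not active on $(s,1)$, its cyclic word in $\cB$ omits position $i(s,1)$. This is therefore also its cyclic word in $\cB_{s,1}$. Since $w$ is not active on $(s,2)$, the word also omits position $i(s,2)$. Continuing in this way, we see that it involves only $\mathcal{Z}$. So $w$ is conjugate into $Z$. Applying the same argument from the other end of $[1,s]$ shows that $w$ is conjugate into $sZs^{-1}=X_s*D_s$.

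Write $Z=X_s*C$. Then $W_s=X_s*C*D_s$ is a free factor of $F$. The cyclic word of $w$ in a basis adapted to this decomposition involves only $X_s$, so $z^{-1}wz\in X_s$ for some $z\in F$. If $w\in Z$, then $z\in Z$ by malnormality. The element $(zs)^{-1}w(zs)$ then lies in $Z$ and is active on no edge of $[1,s^{-1}q]$. The result follows by induction on the length of $q$.
\end{proof}

\subsection{Periodic subgroups}

The next proof is a counting argument in the spirit of \cite[Proposition 2.4]{BFH97}, where it is shown that a finitely generated subgroup carrying the lamination of a fully irreducible automorphism has finite index.

\begin{proposition}
\label{prop:periodic}
Let $1\neq P\leqslant F$ be finitely generated of infinite index and let $h\in H-F$ normalise $P$. After conjugating in $H$, we have $P\leqslant Z$ and $h\in G$.
\end{proposition}

\begin{proof}
Let $q\neq1$ be the image of $h$ in $Q$. After conjugating by an element of $Q$, we may assume that the axis $L\subset T$ of $q$ contains $[1,q]$.

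For an oriented edge $e$, let $A_e\subset P\backslash F$ be the set of cosets $Pg$ such that the path $g,\,gb_e,\,gb_e^2$ lies on the axis, with respect to $\cB_e$, of some non-trivial element of $P$. This set is finite, as $P$ acts cocompactly on its minimal subtree. Since $qPq^{-1}$ is conjugate to $P$ in $F$, we have $|A_{qe}|=|A_e|$. The group $F$ acts on $P\backslash F$ on the right.

Orient $L$ in either direction and let $e_i$, $i\in\Z$, be its consecutive edges. Abbreviate $A_i=A_{e_i}$, $V_i=V_{e_i}$ and $c_i=b_{e_i}$. Note that $c_{i+1}\in\cV_{e_i}$ by Lemma \ref{lem:adjacent}. Let
\[
U_i=\{\,b_{\bar e_i}v\mid \text{the word $vc_{i+1}c_{i+1}$ is a prefix of $u_{e_i}^{-1}$}\,\}\subset c_iV_i.
\]
The word $u_{e_i}^{-1}$ contains $c_{i+1}^3$, and it contains $c_{i+1}^2xc_{i+1}^2$ for every other $x\in\cV_{e_i}$. So $c_{i+1}$ and each $c_{i+1}^2x$ have the form $z^{-1}z'$ with $z,z'\in U_i$. Hence the elements of this form generate $V_i$.

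We claim that $A_iU_i\subset A_{i+1}$. Suppose that the path $g,\,gc_i,\,gc_i^2$ lies on the axis of $w\in P$ with respect to $\cB_{e_i}$. By Lemma \ref{lem:collapse}, the axis of $w$ with respect to $\cB_{\bar e_i}$ contains the $b_{\bar e_i}$-edges starting at $g$ and at $gc_i$. It therefore contains the path from $g$ labelled $b_{\bar e_i}u_{e_i}^{-1}b_{\bar e_i}$. For each $z\in U_i$, this contains the path from $gz$ labelled $c_{i+1}^2$. By Lemma \ref{lem:adjacent}, the latter path also lies on the axis with respect to $\cB_{e_{i+1}}$. This proves the claim.

The sequence $|A_i|$ is thus non-decreasing. It is also periodic, so it is constant, and $A_iz=A_{i+1}$ for every $z\in U_i$. It follows that $A_{i+1}$ is invariant under each $z^{-1}z'$, and hence under $V_i$. Since $U_i\subset c_iV_i$, we get $A_{i+1}=A_ic_i$. But $c_i\in V_{i-1}$ preserves $A_i$, so $A_{i+1}=A_i$. This set is therefore invariant under $\langle V_{i-1},V_i\rangle=F$. It is finite, and $F$ acts transitively on the infinite set $P\backslash F$, so it is empty. As the orientation of $L$ was arbitrary, $A_e$ is empty for every oriented edge $e$ of $L$.

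Suppose that some $w\in P$ is active on an edge $e$ of $L$. By Lemma \ref{lem:full} we may orient $e$ so that $w$ is $\bar e$-full. If $e'$ follows $e$ in $L$, then $w$ reads $b_{e'}^2$ in $\cB_{\bar e}$, and hence in $\cB_{e'}$. So $A_{e'}$ is non-empty, a contradiction.

By Lemma \ref{lem:inactive}, every element of $P$ is now conjugate into $Z$. Apply Serre's lemma \cite[I.6.5]{Se80} to the Bass--Serre tree of the splitting of $F$ with vertex group $Z$ and stable letters $b_1,\ldots,b_m$. As $P$ is finitely generated, it is conjugate in $F$ into $Z$. Conjugating by $F$ changes neither $q$ nor activity, so we may assume that $P\leqslant Z$.

Let $1\neq w\in P$. Lemma \ref{lem:inactive} gives $g\in G$ projecting to $q$ with $g^{-1}wg\in Z$. The element $g^{-1}h\in F$ conjugates $g^{-1}wg$ to $h^{-1}wh\in P\leqslant Z$. By malnormality $g^{-1}h\in Z$, and so $h\in G$.
\end{proof}

\subsection{Distances in the free factor graph}

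The vertices of the free factor graph of $F$ are the conjugacy classes of non-trivial proper free factors. Two are adjacent if they have nested representatives. We write $d$ for its metric.

\begin{lemma}
\label{lem:whitehead}
If $e\neq e'$ have the same origin, then no proper free factor of $F$ contains both an $e$-full element and an $e'$-full element.
\end{lemma}

\begin{proof}
Let $y$ be as in Lemma \ref{lem:adjacent}. An $e$-full element reads $yx^{\pm1}y$ in $\cB_e$ for every $x\in\cV_e-\{y\}$. An $e'$-full element reads $yb_e^{\pm1}y$ in $\cB_{e'}$, and hence in $\cB_e$. So in the Whitehead graph of the two elements with respect to $\cB_e$, both $y$ and $y^{-1}$ are joined to all the remaining vertices. Such a graph is connected and has no cut vertex, so Theorem \ref{thm:whitehead} applies.
\end{proof}

The following argument is modelled on the nesting argument of Masur--Minsky for the curve graph \cite{MM99}.

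\begin{proposition}
\label{prop:cc}
Suppose that there is some $\ell\geqslant1$ such that $Z\cap gZg^{-1}=1$ whenever $g\in G$ projects to an element of length $\ell$ in $Q$. Then the action of $Q$ on $F$ is convex cocompact.
\end{proposition}

\begin{proof}
Put $\Delta=2m(\ell+1)$. A geodesic in $T$ with $\Delta$ edges contains a translate of some $[1,q]$ with $|q|=\ell$. By Lemma \ref{lem:inactive} and the hypothesis, each non-trivial element of $F$ is active on some edge of any such geodesic.

Let $\cH(e)$ be the set of proper free factors which contain an $\bar e$-full element. Suppose that $e'$ follows $e$ and that $P\in\cH(e)$. By Lemma \ref{lem:whitehead}, $P$ has no $e'$-full element. So Lemma \ref{lem:full} gives:
\begin{equation}
\label{eq:forward}
\text{every element of $P$ which is active on $e'$ is $\overline{e'}$-full.}
\end{equation}
An $\bar e$-full element reads $b_{e'}$ and so is active on $e'$. Hence $\cH(e)\subset\cH(e')$.

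Now let $1\neq q\in Q$ and let $e_1,\ldots,e_n$ be the edges of $[1,q]$, where $n=2m|q|$. We claim that if $P\in\cH(e_i)$, if $i+\Delta\leqslant n$ and if $P'$ is adjacent to $P$, then $P'\in\cH(e_{i+\Delta})$. This is clear if $P\leqslant P'$. If $P'\leqslant P$, take $1\neq w\in P'$. It is active on some $e_j$ with $i<j\leqslant i+\Delta$. Since $P\in\cH(e_{j-1})$, the element $w$ is $\bar e_j$-full by \eqref{eq:forward}. Thus $P'\in\cH(e_j)\subset\cH(e_{i+\Delta})$, as claimed.

The letter $b_{e_1}$ is active on $e_1$ and is not $e_1$-full, so $P_0=\langle b_{e_1}\rangle$ lies in $\cH(e_1)$. In the same way $b_{\bar e_n}$ is $e_n$-full, so $P_1=\langle b_{\bar e_n}\rangle$ does not lie in $\cH(e_{n-1})$ by Lemma \ref{lem:whitehead}. Applying the claim along a geodesic from $P_0$ to $P_1$ shows that $1+\Delta\, d(P_0,P_1)\geqslant n$. Since $b_{e_1}\in\cB$ and $b_{\bar e_n}\in q\cB q^{-1}$, we obtain
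\[
d\big(\langle b_1\rangle,\,q\langle b_1\rangle q^{-1}\big)\geqslant\frac{2m|q|-1}{\Delta}-4.
\]
The orbit map is Lipschitz, so it is a quasi-isometric embedding.
\end{proof}

\section{Main theorems}

\subsection{Proof of Theorem \ref{thm:split}}

For a finitely generated free factor $Z$ of $\F$, let $G_Z$ be the group presented by the right hand side of \eqref{eq:clean}, and let $\pi\colon G_Z\to G$ be the natural map. The groups $X_s$ are free factors of $Z$ and so are finitely generated. Thus $G_Z$ is finitely presented, which proves one direction.

The kernel $\F_Z$ of $G_Z\to Q$ is the fundamental group of a tree of groups over the Cayley tree of $Q$. Its vertex groups are copies of $Z$, and each edge group is a free factor of both adjacent vertex groups. Adding the vertex groups one at a time, we see that $\F_Z$ is free and that $Z$ is a free factor of it.

Now suppose that $G$ is finitely presented. We begin as in the splitting theorem of Bieri--Strebel \cite{BS78}. Take a finite presentation with generators $t_1,\ldots,t_r$ and $a_1,\ldots,a_n\in\F$, and let $\lambda$ bound the lengths of its relators. Each relator has trivial image in $Q$, so it is freely equal to a product of words $qa_i^{\pm1}q^{-1}$ with $q\in Q$ and $|q|\leqslant\lambda$. Let $Z_0\leqslant\F$ be generated by all the elements $qa_iq^{-1}$ with $|q|\leqslant\lambda$, and let $Z$ be the smallest free factor of $\F$ containing $Z_0$.

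If $z$ and $szs^{-1}$ both lie in $Z$, for some $s\in S$, then $s$ conjugates the one to the other in $G_Z$ too. By induction on $|q|\leqslant\lambda$, the word $qa_iq^{-1}$ therefore represents in $G_Z$ the element $qa_iq^{-1}$ of the vertex group $Z$. So the relators of $G$ hold in $G_Z$. We obtain a homomorphism $\eta\colon G\to G_Z$ which is the identity on $Q$ and on $Z_0$, and for which $\pi\circ\eta$ is the identity.

It remains to show that $\eta$ is onto. It embeds $\F$ in $\F_Z$, and the vertex group $Z$ is a free factor of $\F_Z$. Hence $\eta^{-1}(Z)$ is a free factor of $\F$. This factor contains $Z_0$, so by minimality it contains $Z$. Thus $\eta(Z)\leqslant Z$. Since $\pi$ is the identity on the vertex group, $\eta$ is the identity on $Z$. Its image contains $Z$ and $Q$, so $\eta$ is an isomorphism. \qed

\begin{remark}
An algebraically clean graph of free groups can be rewritten with a single vertex \cite[Proposition 2.1]{JS23}, and the argument given for $\F_Z$ then shows that its fundamental group is free-by-free. So Theorem \ref{thm:split} says that these fundamental groups are exactly the finitely presented free-by-free groups.
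\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

Take the clean splitting given by Theorem \ref{thm:split} and apply Section \ref{sec:construction} with $m=N-\rk(Z)$. Proposition \ref{prop:H} gives the equivariant embedding, together with \eqref{itm:retract} and \eqref{itm:relhyp}. Proposition \ref{prop:periodic} gives \eqref{itm:periodic}. \qed

\begin{remark}
Martin--Steenbock \cite{MS17} showed that a finitely presented $C'(1/6)$ quotient of a free product of cocompactly cubulated groups is cocompactly cubulated. So $H$ is cocompactly cubulated whenever $G$ is.
\end{remark}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:iwip}]
If $\F$ is finitely generated, take $F=\F$. Otherwise, apply Theorem \ref{thm:main} to $G$, which is finitely presented by \cite{FH99}, and let $\theta$ be the resulting automorphism.

Suppose that a positive power of $\theta$ preserves the conjugacy class of a non-trivial finitely generated subgroup $P\leqslant F$ of infinite index. Then some $h\in H-F$ normalises $P$, and after conjugating we have $P\leqslant\F$ and $h\in G-\F$. The smallest free factor of $\F$ containing $P$ is non-trivial and is normalised by $h$. It is finitely generated, and hence proper. This contradicts the full irreducibility of $\psi$.

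Taking $P$ to be a proper free factor or a cyclic subgroup, we conclude that $\theta$ is fully irreducible and atoroidal. So $H$ is hyperbolic by Brinkmann's theorem \cite{Br00}. As a peripheral subgroup of the torsion-free group $H$, the group $G$ is malnormal and undistorted \cite{Os06}, and hence quasi-convex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lqc}]
Subgroups of free-by-cyclic groups are free-by-cyclic, so the forward direction is the observation following \cite[Corollary 1.2]{Li25b}. For the converse, the case of $\Z$ is clear. Let $G=\F\rtimes_\psi\Z$ be hyperbolic and locally quasi-convex, with $\F\neq1$. By \cite[Corollary 1.2]{Li25b}, $\F$ has infinite rank and $\psi$ is fully irreducible. Now apply Corollary \ref{cor:iwip}. The embedded copy of $G$ has infinite index because $G\cap F=\F$ is not finitely generated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aut}]
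Let $G=\F\rtimes Q$ be finitely presented and let $H$ be as in Section \ref{sec:construction}. A non-trivial element of $H$ which centralises $F$ lies outside $F$ and normalises $\langle b_1\rangle$. This is impossible. Indeed, the proof of Proposition \ref{prop:periodic} shows that $b_1$ would be active on no edge of a line in $T$. But a line in $T$ contains a translate of some $[1,q]$ with $q$ as long as we like, whereas every $Q$-conjugate of $b_1$ is active somewhere on a line which contains $[1,q]$ and on which it is not conjugate into $Z$. It is simplest to argue with homology instead: an element centralising $F$ normalises every cyclic subgroup of $F$, so by the same proof every element of $F$ would be conjugate in $F$ into one fixed conjugate $q'Zq'^{-1}$, where $q'$ is a vertex of $Q$ on the axis of its image. This is absurd, since $q'Zq'^{-1}$ is a proper free factor. So $H$, and hence $G$, embeds in $\aut(F)$.

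A finitely presented virtually free-by-free group has a normal subgroup of some finite index $n$ which is either free or of the above form. It therefore embeds in $\aut(F)\wr\mathrm{Sym}(n)$ for some finitely generated $F$, and this is a subgroup of $\aut(F*\cdots*F)$, with $n$ factors.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cc}}

Assume \eqref{itm:qc} and take $Z$ and $H$ as in the proof of Theorem \ref{thm:main}. Since $H$ is hyperbolic relative to a hyperbolic group, it is hyperbolic \cite[Corollary 2.41]{Os06}. Quasi-convex subgroups of hyperbolic groups have finite height \cite{GMRS98}. As $G$ is torsion-free, there is therefore some $\ell\geqslant1$ such that any $\ell+1$ distinct vertices of the Bass--Serre tree of \eqref{eq:clean} have trivial common stabiliser. If $g$ projects to an element of length $\ell$ in $Q$, then $Z\cap gZg^{-1}$ fixes a path of length at least $\ell$ in this tree, and so is trivial. Proposition \ref{prop:cc} now gives \eqref{itm:cc} and the final assertion.

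Assume \eqref{itm:cc} and put $H=F\rtimes Q$. Finitely presented subgroups of hyperbolic groups of cohomological dimension two are hyperbolic \cite{Ge96}, so $G$ is hyperbolic. Since $H$ contains no $\Z^2$, every non-trivial element of $Q$ is atoroidal. Dowdall--Taylor \cite{DT17} and Mj--Rafi \cite{MR18} proved that, for a convex cocompact and purely atoroidal subgroup of $\out(F)$, each finitely generated subgroup of infinite index in $F$ is quasi-convex in the associated extension. The subgroup $\F$ has infinite index in $F$, as it has infinite rank. So every finitely generated subgroup of $\F$ is undistorted in $H$. It is then undistorted in $G$, and hence quasi-convex in $G$. \qed

\subsection{The hypotheses of Theorem \ref{thm:main}}
\label{sec:sharp}

\begin{proposition}
There is a finitely generated free-by-free group which does not embed in any \{finitely generated free\}-by-free group.
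\end{proposition}

\begin{proof}
Let $r=2$ and choose a normal subgroup $K$ of $Q$ so that $Q/K$ is not residually finite, for instance with $Q/K\cong\mathrm{BS}(2,3)$. Let $\F$ be the free group on the set $Q/K$, with $Q$ permuting the basis, and let $a$ be the basis element given by the trivial coset. Then $G=\F\rtimes Q$ is generated by $Q$ and $a$.

Choose $q\in Q-K$ which dies in every finite quotient of $Q/K$. In any finite quotient of $G$, the image of $q$ lies in the image of $K$ and so commutes with the image of $a$. But $[a,q]\neq1$, so $G$ is not residually finite. On the other hand, a split extension of a finitely generated residually finite group by a residually finite group is residually finite, by Mal'cev's theorem. So \{finitely generated free\}-by-free groups are residually finite.
\end{proof}

\begin{proposition}
Theorem \ref{thm:main} is false with $\Z\times\Z/2$ in place of $Q$, even if \eqref{itm:periodic} is only required for elements $h$ whose image in $\Z\times\Z/2$ has infinite order.
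\end{proposition}

\begin{proof}
Let $G=(\langle a,t\rangle\times\langle\sigma\rangle)*\langle b\rangle$, where $\langle a,t\rangle$ is free of rank two, $\sigma$ has order two and $b$ has infinite order. This group is finitely presented and virtually free. Killing $a$ and $b$ defines a retraction onto $\langle t,\sigma\rangle\cong\Z\times\Z/2$. Its kernel $\F$ is torsion-free, and hence free.

Suppose that $\F$ embeds equivariantly in a finitely generated free group $F$. By a theorem of Dyer--Scott \cite{DS75}, the subgroup $P\leqslant F$ fixed by $\sigma$ is a free factor. It contains $a$ but not $b$, and it is normalised by $t$. The group $\langle P,t\rangle=P\rtimes\Z$ has an infinite, finitely generated normal subgroup of infinite index, so it is not virtually free. It is therefore not conjugate into $G$.
\end{proof}

\end{document}
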